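\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\def\ord{\operatorname{ord}}

\numberwithin{equation}{section}

\begin{document}
\baselineskip=17pt

\title[A SHORT PROOF OF THE VOUTIER--YABUTA THEOREM]{A SHORT PROOF OF THE VOUTIER--YABUTA THEOREM ON PRIMITIVE DIVISORS}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $a$ be a fourth-power-free integer and $P$ a rational point of infinite
order on $y^{2}=x^{3}+ax$. A theorem of Voutier and Yabuta says that, for $n>2$,
the denominator of $x(nP)$ has a primitive divisor whenever $n$ is even, $x(P)$
is negative or $x(P)$ is a square. We give a short proof that needs no machine
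computation. Translation by $(0,0)$ and the $2$-isogeny reduce every index
other than a power of two to a single inequality.
\end{abstract}

\maketitle

\section{Introduction}

A {\it primitive divisor} of a term in an integer sequence is a prime that
divides this term and none of the earlier ones. Zsigmondy~\cite{Zsigmondy}
proved in 1892 that $u^{n}-v^{n}$, for coprime $u>v>0$, has one as soon as $n>6$.
The corresponding question for Lucas and Lehmer sequences was settled in 2001 by
Bilu, Hanrot and Voutier~\cite{Bilu}, with $30$ in place of $6$.

Given a rational point $P$ of infinite order on an elliptic curve in Weierstrass
form, let $B_{n}=B_{n}(P)$ be the positive denominator of $x(nP)$. These
integers form the {\it elliptic divisibility sequence} of $P$. By a theorem of
Silverman~\cite{Silv4}, only finitely many of them lack a primitive divisor.
For the congruent number curves, there are bounds that depend on neither the
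curve nor the point.

\begin{theorem}[Everest, Mclaren, Ward~\cite{EMW}]
\label{thm:emw}
Suppose that $P$ lies on $y^{2}=x^{3}-N^{2}x$, with $N$ square-free, and that
$B_{n}(P)$ has no primitive divisor. For even $n$, one has $n \leq 10$. For odd
$n$, one has $n \leq 3$ when $x(P)<0$ and $n \leq 21$ when $x(P)$ is a square.
\end{theorem}

Ingram~\cite{Ingram} lowered all three bounds to $2$, and Voutier and Yabuta
extended this to every curve with $j$-invariant $1728$. Throughout, $a$ is a
non-zero fourth-power-free integer and $E_{a}$ is the curve $y^{2}=x^{3}+ax$.

\begin{theorem}[Voutier, Yabuta~\cite{VY}]
\label{thm:main}
Let $P \in E_{a}(\bQ)$ have infinite order and let $n \geq 3$. Then $B_{n}(P)$
has a primitive divisor in each of the following cases:\\
\hspace*{3.0mm} {\rm (a)} $n$ is odd and $x(P)<0$;\\
\hspace*{3.0mm} {\rm (b)} $n$ is odd and $x(P)$ is a rational square;\\
\hspace*{3.0mm} {\rm (c)} $n$ is even.
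\end{theorem}

The proof in \cite{VY} uses the sharp height estimates of the companion paper
\cite{VY1}, an exact formula for $B_{m+n}B_{|m-n|}$, a separate argument for
multiples of $5$, several computer searches, and factorisations of division
polynomials for small $n$. Verzobio~\cite{Verzobio} found a gap in the argument
for multiples of $5$, which he notes seems to affect \cite{Ingram} as well, and
closed it with further estimates and computations. We know of no other proof.

Here we prove Theorem~\ref{thm:main} without any of these ingredients, quoting
only textbook facts from \cite{Silv2} and \cite{ST}. The one case that we treat
by estimates is that of an odd index $m \geq 3$ with $x(mP)^{2} \leq 3|a|$
(Proposition~\ref{prop:key}). Other points and indices are moved into this case
by the $2$-isogeny and by translation by $T=(0,0)$. No small cases are left
over, because we measure a point by the height of $x^{2}/a$ rather than that of
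$x$, which makes the error terms small and independent of $a$.

\begin{remark}
Several of the ideas come from earlier work. Comparing $B_{n}$ with the terms
$B_{n/p}$ through the canonical height is the method of \cite{Silv4} and
\cite{EMW}. Lemma~\ref{lem:product} is a variant of \cite[Lemma~3.3]{EMW}, and
Proposition~\ref{prop:key} grows out of the treatment of $x(P)<0$ in that paper.
The numerator and denominator of $x^{2}/a$ appear, as the variables of binary
forms attached to small $n$, in \cite[Section~5.5]{VY} and \cite{Verzobio},
following \cite{Ingram}. Eisentr\"ager and Everest \cite[Proposition~2.3]{EE}
carry primitive divisors along an isogeny of degree prime to the index.
Translating by $T$ amounts to studying the numerators of $x(mP)$ for odd $m$, as
Cornelissen and Zahidi~\cite{CZ} do. Lemma~\ref{lem:height} is proved by Tate's
telescoping argument.
\end{remark}

Section~2 sets up the isogeny and estimates the canonical height. Section~3
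collects three divisibility lemmas. We prove Proposition~\ref{prop:key} in
Section~4 and deduce Theorem~\ref{thm:main} in Section~5.

\section{Heights and the $2$-Isogeny}

Put $c=2$ if $4 \mid a$ and $c=1$ otherwise, and let $a'=-4a/c^{4}$. Then $a'$
is again a fourth-power-free integer. The constant attached to it is $c'=2/c$,
so $a''=a$. By \cite[Section~III.4]{ST}, the formula
\begin{equation}
\label{eq:isogeny}
P=(x,y) \longmapsto
P'=\left( \frac{y^{2}}{c^{2}x^{2}}, \; \frac{y(x^{2}-a)}{c^{3}x^{2}} \right)
\end{equation}
defines a homomorphism $E_{a}(\bQ) \to E_{a'}(\bQ)$ with kernel $\{O,T\}$, and
$P''=2P$. In particular, $x(2P)$ is a square. We write $T$ for the point $(0,0)$
on either curve.

For $P \in E_{a}(\bQ)$ of infinite order, define
$$
t(P)=\frac{x(P)^{2}}{a}.
$$
On $E_{a'}$ we divide by $a'$ instead. Since $x(P+T)=a/x$ and
$x(P')=(x+a/x)/c^{2}$, we have
\begin{equation}
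\label{eq:t}
t(P+T)=\frac{1}{t(P)}
\quad \text{and} \quad
t(P')=-\frac{(1+t(P))^{2}}{4t(P)}.
\end{equation}

Write $t(P)=X/Y$ in lowest terms with $X>0$. Explicitly, if $x(P)=A/B$ in lowest
terms, then
\begin{equation}
\label{eq:XY}
X=\frac{A^{2}}{\gcd(A^{2},a)}
\quad \text{and} \quad
Y=\frac{aB^{2}}{\gcd(A^{2},a)}.
\end{equation}
Put $Z=X+Y$ and $S=X+|Y|$. The integers $X$, $Y$ and $Z$ are pairwise coprime,
and they are non-zero because $y(P) \neq 0$. We write $X(P)$, $Y(P)$, \ldots\
when the point needs to be named, and $X'$, $X''$, \ldots\ for the values at $P'$
and $P''$.

\begin{lemma}
\label{lem:triple}
Let $\delta=1$ if $Z$ is odd and $\delta=4$ if $Z$ is even. Then
\begin{equation}
\label{eq:triple}
X'=Z^{2}/\delta, \qquad Y'=-4XY/\delta, \qquad Z'=(X-Y)^{2}/\delta.
\end{equation}
In particular, $X'$ and $Z'$ are squares. Moreover, $Z''$ is odd.
\end{lemma}

\begin{proof}
By \eqref{eq:t}, $t(P')=Z^{2}/(-4XY)$, and $\gcd(Z^{2},4XY)=\delta$. This gives
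\eqref{eq:triple}. If $Z$ is odd, then so is $Z'$. If $4 \mid Z$, then $Y$ is odd
and $X-Y=Z-2Y \equiv 2 \bmod 4$, so $Z'$ is odd again. The square $Z'$ is either
odd or divisible by $4$, so the same reasoning applied to $P'$ shows that $Z''$
is odd.
\end{proof}

Let $h(A/B)=\log \max \{|A|,|B|\}$ for a fraction in lowest terms. The canonical
height $\widehat{h}(P)=\frac{1}{2} \lim_{k} 4^{-k}h(x(2^{k}P))$ satisfies
$\widehat{h}(nP)=n^{2}\widehat{h}(P)$ \cite[Theorem~VIII.9.3]{Silv2}. We use it
in the form $H(P)=\exp (4\widehat{h}(P))$. By \eqref{eq:XY},
$\log S(P)-2h(x(P))$ is bounded for fixed $a$. Hence
\begin{equation}
\label{eq:H}
H(P)=\lim_{k \to \infty} S(2^{k}P)^{1/4^{k}}
\quad \text{and} \quad
H(nP)=H(P)^{n^{2}}.
\end{equation}

\begin{lemma}
\label{lem:height}
Every $P \in E_{a}(\bQ)$ of infinite order satisfies
$$
S(P)/3 < H(P) \leq 2S(P)
\quad \text{and} \quad
H(P)^{4} \geq 5.
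$$
\end{lemma}

\begin{proof}
By \eqref{eq:triple}, $\delta S'=Z^{2}+4X|Y|$. This equals $S^{2}$ if $Y<0$ and
$S^{2}+4XY$ if $Y>0$. Therefore
$$
S^{2} \leq \delta S' \leq 2S^{2}.
$$

Let $s_{0},s_{1},s_{2},\ldots$ be the values of $S$ at $P,P',P'',\ldots$, so that
$s_{2k}=S(2^{k}P)$. The upper bound gives $2s_{k+1} \leq (2s_{k})^{2}$, and so
$H(P) \leq 2s_{0}$ by \eqref{eq:H}. From $P''$ onwards $Z$ is odd, by
Lemma~\ref{lem:triple}, so $s_{k+1} \geq s_{k}^{2}$ for $k \geq 2$. Thus
$$
H(P)^{4} \geq s_{2} \geq s_{1}^{2}/4 \geq s_{0}^{4}/64 > (s_{0}/3)^{4}.
$$

Finally, $X''$ and $Z''$ are distinct positive squares, so
$s_{2} \geq \max \{X'',Z''\} \geq 4$. As $s_{2} \equiv Z'' \equiv 1 \bmod 2$, we
get $s_{2} \geq 5$.
\end{proof}

\section{Divisibility Properties}

We recall two standard facts. Both hold for every prime $q$, including $q=2$.

First, the denominator of $x(P)$ is a square, and if $q$ divides it, then
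$z(P)=x(P)/y(P)$ satisfies $\ord_{q}x(P)=-2\ord_{q}z(P)$. For $\nu \geq 1$, the
points with $\ord_{q}x(P) \leq -2\nu$, together with $O$, form a subgroup
$G(q^{\nu})$ of $E_{a}(\bQ)$. Setting $z(O)=0$, we have
\begin{equation}
\label{eq:formal}
z(P+Q) \equiv z(P)+z(Q) \bmod q^{3\nu}
\quad \text{for } P,Q \in G(q^{\nu}).
\end{equation}
All this is part of the proof of the Nagell--Lutz theorem in
\cite[Section~II.4]{ST}.

Second, the points whose reduction modulo $q$ is non-singular form a subgroup
of $E_{a}(\bQ)$. See \cite[Proposition~VII.2.1]{Silv2}, whose proof applies to any
Weierstrass equation with integer coefficients.

In the rest of this section, $P \in E_{a}(\bQ)$ has infinite order. Let
$r_{q}(P)$ be the order of $P$ in $E_{a}(\bQ)/G(q)$. Then $q \mid B_{n}(P)$ if and
only if $r_{q}(P) \mid n$. Hence {\it $q$ is a primitive divisor of $B_{n}(P)$ if
and only if $r_{q}(P)=n$.}

\begin{lemma}
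\label{lem:order}
{\rm (a)} We have $r_{q}(2P) \mid r_{q}(P') \mid r_{q}(P)$.

\noindent
{\rm (b)} If $r_{q}(P)$ is odd, then $r_{q}(P')=r_{q}(P)$ and
$r_{q}(P+T)=2r_{q}(P)$.
\end{lemma}

\begin{proof}
If $\ord_{q}x<0$, then $\ord_{q}((x+a/x)/c^{2})<0$. So \eqref{eq:isogeny} maps
$G(q)$ into the corresponding subgroup of $E_{a'}(\bQ)$, and
$r_{q}(P') \mid r_{q}(P)$. Applying this to $P'$ as well gives (a). If $r_{q}(P)$
is odd, then $r_{q}(2P)=r_{q}(P)$, which gives the first claim of (b). The second
holds because $T$ has order $2$ modulo $G(q)$.
\end{proof}

\begin{lemma}
\label{lem:product}
If $B_{n}$ has no primitive divisor, then $B_{n}$ divides
$\prod_{p \mid n}B_{n/p}^{2}$, where $p$ runs over the primes dividing $n$.
\end{lemma}

\begin{proof}
Let $q$ be a prime factor of $B_{n}$. Then $r_{q}(P)$ is a proper divisor of $n$,
so $\ord_{q}B_{n/p}=2\nu>0$ for some prime $p \mid n$. By \eqref{eq:formal},
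$$
z(nP) \equiv p\,z((n/p)P) \bmod q^{3\nu}.
$$
The right-hand side has valuation at most $\nu+1<3\nu$. Hence
$\ord_{q}B_{n} \leq 2\nu+2 \leq 4\nu$.
\end{proof}

By \eqref{eq:XY}, we can write
\begin{equation}
\label{eq:b}
|Y(P)|=b(P)B_{1}(P)^{2},
\quad \text{where } b(P)=\frac{|a|}{\gcd(A^{2},a)} \text{ divides } a.
\end{equation}

\begin{lemma}
\label{lem:b}
For odd $k$, we have $b(kP)=b(P)$.
\end{lemma}

\begin{proof}
Fix a prime $q \mid a$ and write $v=\ord_{q}$. The reduced curve is
$y^{2}=x^{3}$, so a point $(x,y)$ is singular modulo $q$ exactly when $v(x)>0$.
For a non-singular point, $v(b)=v(a)$. For a singular point, $v(b)=0$: otherwise
$2v(x)<v(a) \leq 3$, so $v(x)=1$ and $v(y^{2})=v(x^{3}+ax)=3$, which is absurd.

It is therefore enough to show that $4P$ is non-singular, since $kP$ is then
congruent to $\pm P$ modulo the subgroup of non-singular points. This is clear
if $2P$ is non-singular. If not, the square $x=x(2P)$ has $v(x) \geq 2$, so
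$v(x^{2} \pm a)=v(a)$ and
$$
v(x(4P))=v\left( \frac{(x^{2}-a)^{2}}{4x(x^{2}+a)} \right)
\leq v(a)-v(x) \leq 1.
$$
As $x(4P)$ is a square, $v(x(4P)) \leq 0$.
\end{proof}

\section{The Main Estimate}

\begin{proposition}
\label{prop:key}
Let $P \in E_{a}(\bQ)$ have infinite order and let $m \geq 3$ be odd. If
$|t(mP)| \leq 3$, then $B_{m}(P)$ has a primitive divisor.
\end{proposition}

\begin{proof}
Suppose that it has none. Write $H=H(P)$ and $b=b(P)$. For odd $d$, we have
$|Y(dP)|=bB_{d}^{2}$ by \eqref{eq:b} and Lemma~\ref{lem:b}. So
Lemma~\ref{lem:height} and \eqref{eq:H} give
\begin{equation}
\label{eq:upper}
bB_{d}^{2}<3H^{d^{2}}
\quad \text{and} \quad
H^{8} \geq 25.
\end{equation}
The hypothesis says that $S(mP) \leq 4|Y(mP)|$. By Lemmas~\ref{lem:height} and
\ref{lem:product},
\begin{equation}
\label{eq:main}
H^{m^{2}} \leq 2S(mP) \leq 8bB_{m}^{2} \leq \prod_{p \mid m} \left( 8bB_{m/p}^{4} \right).
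\end{equation}
Note that $8bB_{d}^{4}<72H^{2d^{2}}$ for odd $d$, by \eqref{eq:upper}.

{\it Case 1: $m$ is composite.} Each $d=m/p$ is at least $3$, so
$72<H^{18} \leq H^{2d^{2}}$ and $8bB_{d}^{4}<H^{4d^{2}}$. Comparing exponents in
\eqref{eq:main}, we reach the contradiction
$$
1<\sum_{p \mid m}\frac{4}{p^{2}}
<\sum_{k \geq 1}\frac{4}{(2k+1)^{2}}
<\sum_{k \geq 1}\frac{1}{k(k+1)}=1.
$$

{\it Case 2: $m$ is prime.} Now \eqref{eq:main} gives $H^{9} \leq 8bB_{1}^{4}$.
If $B_{1}=1$, then $H^{9} \leq 8b<24H$, contrary to $H^{8} \geq 25$. Otherwise the
square $B_{1}$ is at least $4$, so $H>5$ by \eqref{eq:upper}. This contradicts
$H^{9} \leq 8bB_{1}^{4}<72H^{2}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

In each case, we find a prime $q$ with $r_{q}(P)=n$. Since $a'$ is
fourth-power-free, the results above apply to $E_{a'}$ as well as to $E_{a}$.
Note also that, for odd $m$, we have $m(Q+T)=mQ+T$, and so by \eqref{eq:t},
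\begin{equation}
\label{eq:flip}
t(m(Q+T))=1/t(mQ).
\end{equation}

\subsection{$n$ odd, $x(P)<0$}

Here $a<0$ and $P$ lies on the component of $E_{a}(\bR)$ given by
$-\sqrt{|a|} \leq x \leq 0$. This is the non-trivial coset of the identity
component, which has index $2$, so it contains $nP$. Thus $|t(nP)| \leq 1$ and
Proposition~\ref{prop:key} applies.

\subsection{$n$ odd, $x(P)$ a square}

Write $P=(s^{2},y)$. The rational numbers $\xi_{\pm}=2(s^{2} \pm y/s)/c^{2}$ have
product $a'$ and sum $(c's)^{2}$. Hence $Q=(\xi_{+},c's\xi_{+})$ lies on $E_{a'}$
and $x(Q')=s^{2}$. After changing the sign of $Q$ if necessary, $Q'=P$.

Since $(Q+T)'=P$ too, \eqref{eq:flip} allows us to assume that $|t(nQ)| \leq 1$.
Proposition~\ref{prop:key} gives a prime $q$ with $r_{q}(Q)=n$, and then
$r_{q}(P)=n$ by Lemma~\ref{lem:order}(b).

\subsection{$n=2m$, with $m \geq 3$ odd}

If $|t(mP)| \geq 1/3$, then Proposition~\ref{prop:key} applies to $P+T$, by
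\eqref{eq:flip}. It gives a prime $q$ with $r_{q}(P+T)=m$, and then $r_{q}(P)=2m$
by Lemma~\ref{lem:order}(b).

If $|t(mP)|<1/3$, then \eqref{eq:t} gives
$$
|t(mP')|>\frac{(2/3)^{2}}{4/3}=\frac{1}{3}.
$$
The previous paragraph, applied to $P'$, yields a prime $q$ with
$r_{q}(P'+T)=m$ and $r_{q}(P')=2m$. We now use Lemma~\ref{lem:order}(a) twice.
Since $(P'+T)'=2P$, we have $r_{q}(2P) \mid m$, and so $r_{q}(P) \mid 2m$. Also,
$2m=r_{q}(P')$ divides $r_{q}(P)$. Hence $r_{q}(P)=2m$.

\subsection{$n=4$}

Let $X$, $Y$ and $Z$ be the integers attached to $2P=P''$. By
Lemma~\ref{lem:triple}, $Z$ is an odd square, and either $X$ or $4X$ equals
$Z(P')^{2}$, which is a fourth power. Two applications of \eqref{eq:triple}, both
with $\delta=1$, give
$$
Y(4P)=16XYZ^{2}.
$$

As $X$ and $Z$ are distinct positive integers, $XZ$ has a prime factor $q$. It
does not divide $Y$, so $q \nmid B_{2}$ by \eqref{eq:b}. On the other hand,
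$q^{4} \mid 16XZ^{2}$: this is clear for $q=2$, and for odd $q$ it follows from
the shapes of $X$ and $Z$. Since $|Y(4P)|=b(4P)B_{4}^{2}$ and $b(4P)$ is
fourth-power-free, $q \mid B_{4}$. Hence $r_{q}(P)=4$.

\subsection{The remaining even $n$}

Any even $n>2$ can be written as $2^{j}n_{0}$, where $n_{0}=4$ or $n_{0}=2m$ with
$m \geq 3$ odd. The last two subsections, applied to $2^{j}P$, give a prime $q$
with
$$
n_{0}=r_{q}(2^{j}P)=\frac{r_{q}(P)}{\gcd(r_{q}(P),2^{j})}.
$$
Because $n_{0}$ is even, the greatest common divisor must be $2^{j}$. So
$r_{q}(P)=n$, and Theorem~\ref{thm:main} is proved.
\hfill $\square$

\end{document}
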